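# Renormalization Group Flows between the $(p,q)$ String Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sending the time $t_{p+q'}$ to infinity formally turns the $(p,q)$ string equation into the $(p,q')$ string equation. For all $p\ge2$ and all $q>q'$ coprime to $p$, we determine which solutions survive this limit and what they converge to. Every solution of the $(p,q')$ equation is such a limit. Outside finitely many directions of the time, the solutions with a given limit form a family with $(p-1)(q-q')/2$ parameters, and a solution belonging to none of these families is unbounded in the limit. For Zamolodchikov's flow $(m,m+1)\to(m-1,m)$, the criterion is the vanishing of $m-1$ explicit determinants. We obtain solutions which descend through the whole unitary series to any prescribed Painlevé I transcendent. We also prove that the solution of the $(3,4)$ equation selected by the quartic $2$-matrix model flows to a tritronquée solution, as Hayford expected.

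## 1. Introduction.

Let $p\ge2$ and $q\ge1$ be coprime. This paper concerns the *$(p,q)$ string equation*
$$[Q,P]=1,\qquad Q=\partial^p+u_2\partial^{p-2}+\dots+u_p,\qquad \operatorname{ord}P=q,\qquad \partial=\frac{d}{dx}.\tag{1.1}$$
It is a system of nonlinear differential equations for the $u_i$, with parameters $t_k$ called times. Douglas [Dou] proposed it as the description of the $(p,q)$ minimal conformal field theory coupled to 2D gravity. The case $(2,3)$ is Painlevé I. The case $(3,4)$ is the Ising model, and it was recently derived from the quartic $2$-matrix model in [DHL].

Minimal models are expected to be joined by renormalization group flows. The basic example is the flow $(m,m+1)\to(m-1,m)$ of the unitary series [Zam, LC]. More flows with $p$ fixed were proposed in [NT]. For the string equation a flow is a scaling limit: when $t_{p+q'}\to\infty$, the $(p,q)$ equation formally becomes the $(p,q')$ equation [CGM, GGPZ].

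This calculation says nothing about solutions, and they can fail to converge. Douglas, Seiberg and Shenker [DSS] observed such a failure numerically for $(2,5)\to(2,3)$, and Moore [Moo] studied flows with $p=2$ through their Stokes data. For $p\ge3$, Stokes data have been examined in the physics literature [CIY], but the only rigorous flows we know are those of Hayford [Hay]. He treated one solution of the $(3,4)$ equation. He proved that it converges to a solution of Painlevé I as $t_5\to-\infty$, as conjectured in [CGM], and left the identification of this limit open.

We answer the general question of which solutions flow, and to what. Solutions are labelled by Stokes data, which we record as filtrations, following Deligne [DMR]. Put
$$n=p+q,\qquad \omega=e^{2\pi i/p},\qquad \zeta=z^p,\qquad z_j=\omega^jz,\qquad \theta(z)=\sum_{k=1}^nt_kz^k,\qquad t_1=x.$$

**Definition 1.1.** Let $V$ be a complex vector space of dimension $p$. A *weight function* on $V$ is a function
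$$\nu\Big(\sum c_je_j\Big)=\max\{\mathbf a_j:c_j\ne0\},$$
where $E=(e_1,\dots,e_p)$ is a basis and $\mathbf a\in\mathbb R^p$. We say that $E$ *splits* $\nu$ with weights $\mathbf a$.

Let $h$ be a real function of $z$, with local branches $h_j=h(z_j)$ as a function of $\zeta$. An *$h$-filtration* over a set $X$ is a family of weight functions $\nu_\zeta$, $\zeta\in X$, such that near each point a single basis, called a *frame*, splits $\nu_\zeta$ with weights $h_j(\zeta)$.

**Definition 1.2.** A *Stokes datum* with top coefficient $b\neq0$ is an $h$-filtration over the circle of directions $|\zeta|=1$, with $h=\operatorname{Re}(bz^n)$, taken up to isomorphism. The set of these data is $\mathcal S_{p,q}(b)$. It depends on $b$ only through $\arg b$.

The Stokes matrices are the changes of frame. There is also a geometric description. The directions in which $bz^n<0$ for some branch are $\vartheta_k=\vartheta_0+2\pi k/n$. In the direction $\vartheta_k$, the vectors of least weight span a line $\mathbb Cv_k$. By Lemma 2.2, a Stokes datum is the same as the resulting *polygon*: an $n$-periodic sequence of lines, any $p$ consecutive ones of which span $V$, modulo $GL(V)$. Thus Stokes data depend on $(p-1)(q-1)$ parameters.

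Define
$$f(z)=z^{(1-p)/2}(1,z,\dots,z^{p-1})^T,\qquad F=(f(z_1),\dots,f(z_p)),\qquad \Theta=\operatorname{diag}\theta(z_j).$$
Frames can be *normalized* so that the changes of frame are unipotent (Section 2.1).

**Riemann-Hilbert Problem 1.1.** Given $s\in\mathcal S_{p,q}(t_n)$, find an entire function $\Psi:\mathbb C\to\operatorname{Hom}(V,\mathbb C^p)$ such that, for each normalized frame $E$,
$$\Psi(\zeta)E=\big(I+O(\zeta^{-1})\big)F(\zeta)e^{\Theta(\zeta)},\qquad\zeta\to\infty,\tag{1.2}$$
on closed subarcs of the directions over which $E$ is defined.

We call $t$ *regular* for $s$ if this problem has a solution. In Section 2 we show that, for every $s$, all but a discrete set of values of $x$ are regular. The solution then yields a pair (1.1), and every pair arises in this way.

### 1.1. Isomonodromic $\tau$-function.

The first factor in (1.2) has an asymptotic expansion $M=I+\sum_{k\ge1}M_k\zeta^{-k}$. Let $\Lambda=\sum_iE_{i,i+1}+\zeta E_{p1}$, so that $\Lambda f(z)=zf(z)$. In this gauge, the $\tau$-differential of [JMU, Hay] is
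$$\mathbf d\log\tau=\sum_{k<n}\,[\zeta^{-1}]\operatorname{tr}\big(M^{-1}\partial_\zeta M\,\Lambda^k\big)\,dt_k,\tag{1.3}$$
where $[\zeta^{-1}]$ extracts a coefficient. Each component is a polynomial in finitely many $M_k$.

### 1.2. Statement of results.

Let $q>q'\ge1$ both be coprime to $p$, and put $n'=p+q'$. Fix $a,b\in\mathbb C^*$. We study the limit
$$\theta(z)=\sum_{k<n'}t_kz^k+az^{n'}+\delta\,bz^n,\qquad\delta\to0_+ .\tag{1.4}$$
After a rescaling of $z$, this is the usual form of the flow. Namely, the top time is fixed at $b$, the time with index $n'$ is $aT$ with $T=\delta^{-n'/n}\to\infty$, the lower times are $T^{k/n'}t_k$, and $u_i$ is multiplied by $T^{i/n'}$.

Set $\theta_*(z)=az^{n'}+bz^n$. A *node* is a point $\lambda=z^p\ne0$ such that $z$ is a critical point of $\theta_*(z)-\theta_*(\omega^kz)$ for some $k\not\equiv0\pmod p$. We call $(a,b)$ *resonant* if one of the corresponding critical values is purely imaginary. For fixed $b$, this happens for only finitely many values of $\arg a$.

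Let $\mathcal Z$ be the closed cylinder obtained from the punctured $\lambda$-plane by adding circles of directions at $0$ and at $\infty$. The function
$$H=\frac{\operatorname{Re}\theta_*(z)}{|z|^{n'}+|z|^n}$$
extends continuously to these circles. There it equals the functions which define $\mathcal S_{p,q'}(a)$ and $\mathcal S_{p,q}(b)$, respectively.

**Definition 1.3.** A datum $s\in\mathcal S_{p,q}(b)$ *flows to* $s'\in\mathcal S_{p,q'}(a)$ if some $H$-filtration over $\mathcal Z$ restricts to $s$ at $\infty$ and to $s'$ at $0$. The *basin* $\mathcal B$ is the set of those $s$ which flow to some $s'$.

This is a finite condition of linear algebra. It asks for a flag in each chamber cut out by the curves $H_i=H_j$, with prescribed relative positions. Our main result says that it is the exact condition for convergence.

**Theorem 1.1.**

**(a)** Each $s\in\mathcal B$ flows to exactly one $s'$, and every $s'\in\mathcal S_{p,q'}(a)$ occurs. If $(a,b)$ is not resonant, the set of $s$ which flow to a given $s'$ is in bijection with $\mathbb C^d$, where
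$$d=\tfrac12(p-1)(q-q').$$

**(b)** Suppose that $s$ flows to $s'$. Let $K$ be a compact set of times $(t_1,\dots,t_{n'-1})$ which are regular for $s'$. For small $\delta$, these times are regular for $s$. Uniformly on $K$, and as differentials in these times,
$$u_i^{s}=u_i^{s'}+O(\delta),\qquad \mathbf d\log\tau^{s}=\mathbf d\log\tau^{s'}+O(\delta).$$
The left sides have complete asymptotic expansions in powers of $\delta$, whose coefficients depend only on $s'$.

**(c)** Suppose that $(a,b)$ is not resonant and $s\notin\mathcal B$. Then, for every disc $D$ in the $x$-plane, $\sup_D\sum_i|u_i^s|\to\infty$ as $\delta\to0$. This holds uniformly for bounded $t_2,\dots,t_{n'-1}$.

The number $d$ is the number of primary fields lost along the flow. For the unitary series the basin has a closed form.

**Theorem 1.2.** Let $(p,q,q')=(m,m+1,m-1)$ with $m\ge2$, and let $a<0<b$. This pair is not resonant. Label the polygon of $s$ so that $\vartheta_0=m\pi$. Then $s\in\mathcal B$ if and only if
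$$\det(v_{\ell-m+r},\dots,v_{\ell-1},v_{\ell+1},\dots,v_{\ell+r})=0\quad\text{for } r=1,\dots,m-1,\quad 4\ell\equiv m-2r\pmod{2m+1}.\tag{1.5}$$
In that case $s'$ is the unique datum which has the same flags as $s$ in the four directions $\arg\zeta=\pm\pi/4,\ \pm3\pi/4$.

To repeat the flow, we must regard a solution of the $(m,m-1)$ equation as a solution of the $(m-1,m)$ equation. This is $p$-$q$ duality [FKN]. On polygons it is the Gale transform of [MOST].

**Theorem 1.3.** Let $p,q\ge2$, $t_n=p/n$ and $t_{n-1}=0$. Let $(Q,P)$ have the polygon $(v_k)$, and put
$$\widehat V=\Big\{c\in\mathbb C^{\mathbb Z/n}:\sum c_kv_k=0\Big\}.$$
Then $(P,-Q)$ solves the $(q,p)$ string equation. Its polygon lies in $\widehat V$, and its line in the direction $-\vartheta_k-\pi p/n$ is spanned by the relation among $v_k,\dots,v_{k+p}$. Its times $\hat t$ satisfy $\hat t_n=-q/n$ and $\hat t_{n-1}=0$. The remaining $\hat t_k$ are given by a triangular polynomial bijection of $(t_1,\dots,t_{n-2})$.

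The Fourier transform of Stokes data is understood in much greater generality [Moc, DH]. We give a direct proof of this case. For $(p,q)=(3,2)$ it is the map between the $3\times3$ and $2\times2$ problems for Painlevé I which is asked for in [Hay, Section 5]; see also [JKT].

**Corollary 1.1.** Fix $m\ge3$ and any solution of Painlevé I. Consider the successive limits
$$(m,m+1)\to(m-1,m)\to\dots\to(3,4)\to(2,3),$$
each given by Theorem 1.2 followed by duality. The Stokes data for which all these limits exist and end at the given solution are in bijection with $\mathbb C^{m(m-1)/2-1}$.

**Corollary 1.2.** Let $U(t_5,t_2,t_1)$ be the solution of the $(3,4)$ equation studied in [Hay], which is the one arising from the quartic $2$-matrix model. As $T\to+\infty$,
$$\tfrac12T^{2/5}\,U\big(-\tfrac65T,\ T^{2/5}y,\ T^{1/5}x\big)=\mathsf q(x)+O(T^{-7/5}),$$
where $\mathsf q$ is a tritronquée solution of $\mathsf q''=6\mathsf q^2+x$. The estimate is locally uniform in $x$ and $y$ away from the poles of $\mathsf q$.

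The three parts of Theorem 1.1 are proved by different methods.

- Part (a) rests on the fact that the differences $\operatorname{Re}\theta_*(z_i)-\operatorname{Re}\theta_*(z_j)$ solve a heat equation. As in Sturm's theorem, their zeros are only created as the radius grows.
- For part (b), a filtration gives a $\bar\partial$-problem directly, with no lenses to be chosen. The use of $\bar\partial$-problems in steepest descent analysis goes back to [MM].
- Part (c) is a maximum principle for a map into a space of norms. The idea of treating WKB growth rates as a harmonic map to a building is due to Katzarkov, Noll, Pandit and Simpson [KNPS].

### 1.3. Notations.

- $E_{ij}$ is an elementary matrix, and $\theta_j=\theta(z_j)$.
- The *walls* of $h$ are the sets $\{h_i=h_j\}$, $i\ne j$. The *chambers* are the components of their complement.
- $\mathcal U(X)$ is the group of matrices with unit diagonal whose $(i,j)$ entry, $i\neq j$, vanishes unless $h_i<h_j$ throughout $X$.
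- We write $\delta=\varepsilon^{n-n'}$, $\hbar=\varepsilon^{n'}$ and $\lambda=\varepsilon^p\zeta$.

## 2. Preliminaries.

### 2.1. Frames and polygons.

For every $h$ used below, $h_i-h_j$ takes both signs near each of its zeros. On a chamber, a filtration amounts to a constant complete flag. On the walls it is determined by continuity. If $E$ is a frame over an open set $X$, the other frames over $X$ are the $Eg$, with $g$ an invertible diagonal matrix times an element of $\mathcal U(X)$.

**Lemma 2.1.** Let $\gamma$ be a path with endpoints off the walls. Suppose that each $h_i-h_j$ has at most one zero on $\gamma$, and changes sign there. Then every $h$-filtration has a frame over $\gamma$. Any basis which splits it at both endpoints, with weights $h_j$, is such a frame.

*Proof.* Let $E$ be a frame from the start of $\gamma$ to a point $\sigma$ off the walls, and let $E'$ be a frame over the next piece. After rescaling $E'$, we have $E^{-1}E'\in\mathcal U(\{\sigma\})$.

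Divide the pairs with $h_i<h_j$ at $\sigma$ into those which have not yet changed sign and those which have. Both sets are transitive, so $E^{-1}E'=g_1g_2$ with $g_1$ supported on the first set and $g_2$ on the second. The pairs of the second set do not change sign again. Hence $Eg_1=E'g_2^{-1}$ is a frame over both pieces, and induction gives a frame over $\gamma$.

For the last statement, observe that if $h_i<h_j$ at both endpoints, then $h_i<h_j$ on all of $\gamma$. ∎

The diagonal entries of the changes of frame define a rank one local system on the $z$-circle, or on the $z$-cylinder. One turn in $\zeta$ permutes the branches cyclically, so taking determinants shows that its monodromy is $(-1)^{p-1}$. This is also the monodromy of $z^{(1-p)/2}$. We can therefore scale each $e_j$ according to the branch of $z_j^{(1-p)/2}$, so that all changes of frame are unipotent. Such frames are called *normalized*. The normalization is unique up to one common scalar, which we fix.

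For a Stokes datum, parametrize directions by $\arg\zeta=\vartheta_0+2\pi y/n$. The branch which is least at $y=k$ is
$$h_k=-|b|\cos\frac{2\pi(y-k)}p .$$
The zeros of each difference of two branches lie in $\frac12\mathbb Z$ and are spaced $p/2$ apart.

**Lemma 2.2.** Stokes data correspond bijectively to polygons. For $y\notin\frac12\mathbb Z$, the $r$-dimensional step of the flag is
$$G_r(y)=\langle v_k:\ |k-y|<r/2\rangle.\tag{2.1}$$
Near every $y$ with $|y-k|\le p/2$, the vector $v_k$ belongs to a frame in which it has weight $h_k$. The automorphisms of a Stokes datum are scalars.

*Proof.* If $|y-k|<p/2$, Lemma 2.1 gives a frame over an arc containing $y$ and $k$. Its vector of weight $h_k$ is a multiple of $v_k$. For $y\notin\frac12\mathbb Z$, the $p$ nearest integers label distinct branches, and their weights increase with $|k-y|$. So the corresponding $v_k$ are independent, and (2.1) holds.

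Conversely, define flags from a polygon by (2.1). Near any $y$, the vectors belonging to $p$ nearest integers form a frame. The only ambiguity occurs when $|y-k|=p/2$. There it concerns only the vector of greatest weight, and either choice is a frame.

An automorphism acts on the rank one local system by a scalar. After division by this scalar it lies in $\mathcal U(X)$, for an arc $X$ of length $p/2$ with endpoints off the walls. This group is trivial. ∎

### 2.2. A $\bar\partial$-problem.

Let $\chi_\alpha$ be a smooth partition of unity on the circle of directions, subordinate to arcs with normalized frames $E_\alpha$. For $|\zeta|\ge1$, put
$$\Phi=\sum_\alpha\chi_\alpha Fe^{\Theta}E_\alpha^{-1}.\tag{2.2}$$
On the support of $\chi_\beta$ we have
$$\Phi=FJe^{\Theta}E_\beta^{-1},\qquad J=\sum_\alpha\chi_\alpha\, e^{\Theta}E_\alpha^{-1}E_\beta e^{-\Theta}.\tag{2.3}$$
At each point, the matrices averaged in $J$ are unipotent and triangular for a common order. So $\det J=1$. Moreover, $J-I$ and $\bar\partial J$ are exponentially small at infinity.

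Since $\det F$ is constant and $\operatorname{tr}\Theta$ is a polynomial in $\zeta$, the winding number of $\det\Phi$ is zero. Fix $t^0$, and extend $\Phi(\cdot\,;t^0)$ into the unit disc as a smooth invertible matrix $\Phi_*$. Let $\kappa$ be a cutoff which equals $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$. For $t$ near $t^0$, replace $\Phi$ by $\kappa\Phi_*+(1-\kappa)\Phi$, which is still invertible.

Put $W=(\bar\partial\Phi)\Phi^{-1}$. Then $\Psi=R\Phi$ solves Problem 1.1 exactly when
$$R+\mathcal K_WR=I,\qquad(\mathcal K_WR)(\zeta)=\frac1\pi\int_{\mathbb C}\frac{R(\xi)W(\xi)}{\zeta-\xi}\,dA(\xi).\tag{2.4}$$
The operator $\mathcal K_W$ is compact on continuous functions on the Riemann sphere. Its norm is at most $C\sup(1+|\zeta|)^3|W|$. Expanding the kernel gives
$$M_k=-\frac1\pi\int\xi^{k-1}RW\,dA.\tag{2.5}$$

Suppose that $\Psi$ exists. It is invertible, by Liouville's theorem applied to $e^{-\operatorname{tr}\Theta}\det\Psi$. If a row $r$ lies in the kernel of $1+\mathcal K_W$, then $r\Phi\Psi^{-1}$ is entire and tends to $0$, so $r=0$. Hence $t$ is regular if and only if $1+\mathcal K_W$ is invertible. In particular, the regular set is open, and the $M_k$ are holomorphic on it in $t_1,\dots,t_{n-1}$.

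**Proposition 2.1.** For every Stokes datum and all $t_2,\dots,t_n$, the set of irregular $x$ is discrete.

*Proof.* The argument is in the spirit of [SW, Section 8]. If the claim fails, the analytic Fredholm theorem gives a disc on which the kernel contains a nonzero row $r$ depending holomorphically on $x$.

The expansion of $r$ at infinity is not zero. Otherwise all the rows $\zeta^kr$ would lie in the kernel, which has finite dimension. So the entire function $\psi=r\Phi$ satisfies
$$\psi e_j=z_j^{(1-p)/2}e^{\theta_j}\big(c(x)z_j^{-k}+O(z^{-k-1})\big)$$
with $k\ge1$ and $c\not\equiv0$. Take the Wronskian in $x$ of these $p$ functions and multiply it by $e^{-\operatorname{tr}\Theta}$. The result is entire in $\zeta$ and asymptotic to a nonzero constant times $c(x)^p\zeta^{-k}$. This contradicts Liouville's theorem. ∎

### 2.3. The string equation.

The following facts are essentially classical [Moo, BS].

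**Proposition 2.2.**

(i) The first row $\psi$ of $\Psi$ satisfies
$$Q\psi=\zeta\psi,\qquad P\psi=\partial_\zeta\psi,\tag{2.6}$$
for a pair (1.1). The $u_i$ are polynomials in $M_1$ and its $x$-derivatives.

(ii) Each $M_k$ is a polynomial in $t_1,\dots,t_n$ and finitely many $x$-derivatives of the $u_i$.

(iii) Every holomorphic solution of (1.1) on a disc arises in this way, with $t_1=x+\text{const}$, from a unique Stokes datum.

*Proof.* (i) By Liouville's theorem, $(\partial_x\Psi)\Psi^{-1}=\Lambda+[M_1,E_{p1}]$. The commutator is lower triangular and traceless. So row $i$ of $\Psi$ is $(\partial^{i-1}+\cdots)\psi$, and the last row gives $Q\psi=\zeta\psi$.

Similarly, $A=(\partial_\zeta\Psi)\Psi^{-1}$ is a polynomial in $\zeta$. Its first row gives $P$, on replacing $\zeta$ by $Q$, and the asymptotics show that $\operatorname{ord}P=q$. Equations (2.6) imply $([Q,P]-1)\psi=0$ for all $\zeta$, so $[Q,P]=1$.

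(ii) Write $\psi\sim z^{(1-p)/2}e^\theta w$ with $w=1+O(1/z)$. The equation $Q\psi=\zeta\psi$ determines $\partial\psi/\psi=z+O(1/z)$ recursively, with coefficients which are differential polynomials in the $u_i$. The same then holds for $\partial^j\psi/\psi=z^j+\cdots$.

The condition $P\psi/\psi=\partial_\zeta\theta+O(1/z)$ determines the coefficients of $P$ polynomially. The second equation in (2.6) then determines $\partial_\zeta\log w$, and hence $w$. Finally, row $i$ of $\Psi$ is the combination of $\psi,\dots,\partial^{i-1}\psi$ with expansion $z^{(1-p)/2}e^\theta(z^{i-1}+O(1/z))$. The entries of the $M_k$ are the coefficients of these expansions.

(iii) Equations (2.6) are compatible, so their solutions form a $p$-dimensional space $V$ of entire functions of $\zeta$. The recursion in (ii) gives a formal solution $z^\varkappa e^\theta(1+O(1/z))$, with $\theta-xz$ independent of $x$. The Wronskian has a polynomial logarithmic derivative in $\zeta$, which forces $\varkappa=(1-p)/2$.

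By the Hukuhara–Turrittin theorem [Was], near each direction $V$ has a basis with these asymptotics. The growth rates of order $|z|^n$ therefore define a Stokes datum. It is independent of $x$, because changing $x$ alters the logarithmic size of a solution by $O(|z|)$. Forming rows as in (ii) solves Problem 1.1. The normalizing scalar is independent of $x$, because $\partial\psi/\psi=z+O(1/z)$. ∎

## 3. Flow of the Stokes data.

In this section we prove Theorem 1.1(a).

### 3.1. Local structure of the walls.

Write $z=e^{\sigma+i\varphi}$. Each difference $g=\operatorname{Re}[\theta_*(z)-\theta_*(\omega^kz)]$ has the form $\operatorname{Re}(a'z^{n'}+b'z^n)$. Here $a'b'\ne0$, by coprimality. Both monomials solve the equation
$$(n+n')g_\sigma+g_{\varphi\varphi}-nn'g=0.\tag{3.1}$$
Take coordinates centered at a zero of $g$. There are three cases.

1. If $g_\varphi\ne0$, the wall crosses the circle $\sigma=0$ transversally.
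2. If $g_\varphi=0$ and $g_{\varphi\varphi}\ne0$, then (3.1) shows that the wall is $\sigma=\frac12(n+n')\varphi^2+\cdots$. It lies outside the circle. We call this a *birth*.
3. If $g_\varphi=g_{\varphi\varphi}=0$, then $g_\sigma=0$, so the point is a node on its own wall, and $(a,b)$ is resonant. A binomial has no degenerate critical point with $z\neq0$, so $g_{\sigma\varphi}\neq0$. By (3.1), $g_{\varphi\varphi\varphi}=-(n+n')g_{\sigma\varphi}$. The wall consists of one transversal branch and a branch $\sigma=\frac16(n+n')\varphi^2+\cdots$, which again lies outside the circle.

Let $\lambda_0$ be an interior point of $\mathcal Z$. Choose a small disc $D$ around it, in which the walls and the circle $|\lambda|=|\lambda_0|$ form finitely many arcs running from $\lambda_0$ to $\partial D$ and meeting only at $\lambda_0$. Let $D^-$ and $D^+$ be the open parts of $D$ inside and outside the circle. Every chamber of $D$ touches $\lambda_0$, so any filtration over $D$ has a single frame.

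**Lemma 3.1.** A filtration over $D$ is determined by its restriction to $D^+$. Every filtration over $D^-$ extends to $D$. The extensions are parametrized by $\mathbb C^k$, where $k$ is the number of pairs of branches with a birth at $\lambda_0$.

*Proof.* In all three cases, a difference which vanishes at $\lambda_0$ takes both signs on $D^+$. Hence $\mathcal U(D^+)=\mathcal U(D)$, which proves the first claim.

In all three cases, each wall has at most one arc in $D^-$. Apply Lemma 2.1 to the inner half of a small circle around $\lambda_0$. This path meets every chamber of $D^-$, so we obtain a frame over $D^-$. The frame defines an extension to $D$.

The set of extensions is $\mathcal U(D^-)/\mathcal U(D)$. The pairs allowed in the first group but not in the second are exactly the births. A unipotent group of this kind is the direct product, as a set, of its root subgroups taken in any order. So the quotient is parametrized by $\mathbb C^k$. ∎

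Near the boundary of $\mathcal Z$, the function $H$ is real analytic in the coordinates $\varphi$ and $|z|^{\pm(n-n')}$. Its differences have simple zeros on the boundary. So in a small half-disc each wall is a single transversal arc.

Lemma 2.1 gives a frame over the open half-disc. The groups $\mathcal U$ of the open half-disc, the closed half-disc and its diameter coincide. Consequently:

> $(\ast)$ A filtration on a boundary circle extends uniquely to a collar. A filtration on an open collar extends uniquely to the boundary circle.

### 3.2. Proof of Theorem 1.1(a).

Start with $s'$ on the circle at $0$, and extend it outward. Suppose it has been extended to $|\lambda|<\rho$. By Lemma 3.1 it extends across each point of the circle $|\lambda|=\rho$, and uniquely so except at the births. These are isolated, and there are finitely many of them in $\mathcal Z$. By uniqueness at the other points, the local extensions agree along the circle and glue together.

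Using $(\ast)$ at both ends, we conclude that the extensions of $s'$ to $\mathcal Z$ are parametrized by $\mathbb C^d$, where $d$ is the total number of births.

Counted over unordered pairs of branches, the differences have $(p-1)n'$ zeros on the circle at $0$ and $(p-1)n$ zeros on the circle at $\infty$. If $(a,b)$ is not resonant, the count changes only at births, and each birth adds two zeros. So $d=(p-1)(q-q')/2$.

Sweeping inward with the first claim of Lemma 3.1 shows that a filtration over $\mathcal Z$ is determined by its restriction to $\infty$. Hence $s$ determines $s'$.

Finally, suppose two extensions of the same $s'$ are isomorphic at $\infty$. They are then isomorphic over all of $\mathcal Z$, by an automorphism of $s'$. This automorphism is a scalar by Lemma 2.2, so the two extensions are equal. ∎

## 4. Convergence in the basin.

We prove Theorem 1.1(b). It suffices to work near one time $t^0$ which is regular for $s'$.

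Take an $H$-filtration joining $s'$ to $s$. Cover $\mathcal Z$ by finitely many open sets with normalized frames $E_\alpha$. Choose a subordinate smooth partition of unity $\chi_\alpha(\lambda)$ which depends only on $\arg\lambda$ near each boundary circle, and in particular for $|\lambda|\le\rho_0$.

Define $\Phi_\delta$ by (2.2), with the exponent (1.4) and the cutoffs $\chi_\alpha(\varepsilon^p\zeta)$. For $\delta=0$, use the values of the $\chi_\alpha$ on the circle at $0$. In $|\zeta|\le2$, modify $\Phi_\delta$ as in Section 2.2, using the matrix $\Phi_*$ which belongs to $t=t^0$, $\delta=0$.

For $\delta>0$ and large $\zeta$, only the frames of $s$ occur in $\Phi_\delta$. So (2.4), with $W_\delta=(\bar\partial\Phi_\delta)\Phi_\delta^{-1}$, is equivalent to Problem 1.1 for $s$. For $\delta=0$ it is equivalent to Problem 1.1 for $s'$.

Suppose that the $(i,j)$ entry of $E_\alpha^{-1}E_\beta$ is nonzero, with $i\neq j$. Then $H_i<H_j$ on the overlap of the two open sets. By compactness, $H_i-H_j\le-c$ on $\operatorname{supp}\chi_\alpha\cap\operatorname{supp}\chi_\beta$. At the corresponding points $\zeta$,
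$$\operatorname{Re}(\theta_i-\theta_j)\le-c\big(|z|^{n'}+\delta|z|^n\big)+C\big(1+|z|^{n'-1}\big).\tag{4.1}$$
Also $\bar\partial[\chi_\alpha(\varepsilon^p\zeta)]=O(1/|\zeta|)$. By (2.3), therefore, $|W_\delta|\le Ce^{-c|z|^{n'}}$ uniformly in $\delta\ge0$, after decreasing $c$.

In the region $|\varepsilon^p\zeta|\le\rho_0$, the cutoffs do not depend on $\delta$. Here $W_\delta$ and $W_0$ differ only through the term $\delta bz^n$ in the exponent. The bound (4.1) holds both at $\delta$ and at $0$, so
$$|W_\delta-W_0|\le C\delta\, e^{-c|z|^{n'}},\tag{4.2}$$
again with a smaller $c$. In the remaining region $|z|\ge c/\varepsilon$, both terms are exponentially small, so (4.2) holds there too.

Since $1+\mathcal K_{W_0}$ is invertible, so is $1+\mathcal K_{W_\delta}$ for small $\delta$, and $R_\delta=R_0+O(\delta)$. By (2.5), each $M_k$ converges at the rate $O(\delta)$, uniformly for complex $t$ near $t^0$. Proposition 2.2(i), Cauchy's estimates and (1.3) give the two stated estimates.

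Finally, Taylor's formula in $\delta$ extends (4.2) to an expansion of any order. Its coefficients involve only the frames of $s'$. The Neumann series for (2.4) transfers this expansion to the $M_k$. ∎

## 5. Divergence outside the basin.

We prove Theorem 1.1(c). Assume that $(a,b)$ is not resonant. Suppose that, along a sequence $\delta\to0$ and with bounded lower times, the $u_i^s$ are uniformly bounded on a disc. We must show that $s\in\mathcal B$. All limits below are taken along this sequence.

By Proposition 2.1 we can choose a point $x$ of the disc which is regular for every term of the sequence. By Cauchy's estimates and Proposition 2.2(ii), each $M_k$ is bounded at this point.

In this section $h=\operatorname{Re}\theta_*$, regarded as a multivalued harmonic function of $\lambda$. Note that $\hbar\operatorname{Re}\theta_j\to h_j$ locally uniformly in $\lambda\neq0$.

### 5.1. Local solutions.

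We have $\partial_\zeta F=\Delta F/\zeta$ for a constant diagonal matrix $\Delta$. Also $\Xi=F(\partial_\zeta\Theta)F^{-1}$ is a Laurent polynomial in $\zeta$, with bounded coefficients and degree at most $n$. The polynomial $A=(\partial_\zeta\Psi)\Psi^{-1}$ satisfies the formal identity
$$AM=\partial_\zeta M+M(\Delta/\zeta+\Xi),$$
so its coefficients are bounded.

Let $\widetilde M$ be the truncation of $M$ after the term $\zeta^{-n-2}$. If $M$ is replaced by $\widetilde M$, the identity holds up to a Laurent polynomial which has bounded coefficients and is $O(\zeta^{-3})$. Hence $Y=F^{-1}\widetilde M^{-1}\Psi$ satisfies
$$\partial_\zeta Y=(\partial_\zeta\Theta+\mathcal E)Y,\qquad|\mathcal E|\le C|\zeta|^{-2}\quad\text{for }|\zeta|\ge C,\tag{5.1}$$
with $C$ independent of $\delta$.

**Lemma 5.1.** Each $\lambda_0\neq0$ which is not a node has a fixed neighborhood on which
$$YE_\delta=(I+o(1))e^\Theta$$
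for some bases $E_\delta$ of $V$. If $|\lambda_0|$ is sufficiently large, $E_\delta$ can be taken to be a fixed normalized frame of $s$.

*Proof.* We use Levinson's method. A solution $Ze^\Theta$ of (5.1) is obtained from the equations
$$Z_{ij}(\zeta)=I_{ij}+\int_{\gamma_{ij}}^{\zeta}e^{(\theta_i-\theta_j)(\zeta)-(\theta_i-\theta_j)(\xi)}(\mathcal EZ)_{ij}(\xi)\,d\xi .$$
Suppose that $\operatorname{Re}(\theta_i-\theta_j)$ does not increase along the path $\gamma_{ij}$ toward $\zeta$. On the paths chosen below, $\int|\mathcal E||d\xi|=O(\varepsilon^p)$. The equations are then a contraction, and $Z=I+O(\varepsilon^p)$.

If $\lambda_0$ is not a node, choose a direction in which the derivatives of the $h_j$ at $\lambda_0$ are distinct. Take a small thin rhombus around $\lambda_0$ with its long diagonal in that direction. For each $(i,j)$, use segments starting at the appropriate end of this diagonal.

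Near infinity, use the coordinate $\mu=\lambda^{n/p}$. Then $\hbar\,\partial_\mu(\theta_i-\theta_j)\to c_{ij}\ne0$ as $\mu\to\infty$, uniformly in $\delta$. For generic $\beta$ and small $\eta>0$, each function $\operatorname{Re}(c_{ij}\mu)$ has opposite signs on the two edges of the cone $\{|\arg\mu-\beta|\le\pi/2-\eta\}$. Translate this cone by $Le^{i\beta}$, with $L$ large and fixed. Use rays from infinity which are parallel to the appropriate edge. The resulting $Z$ also tends to $I$ as $\mu\to\infty$.

By Lemma 2.1, $s$ has a normalized frame $E$ over the directions of this cone, and $YEe^{-\Theta}\to I$ there. So $g=E^{-1}E_\delta$ satisfies $e^\Theta ge^{-\Theta}\to I$ along both edges. This forces $g=I$. Finitely many such regions cover a neighborhood of infinity. ∎

### 5.2. A maximum principle.

For two sequences of norms on $V$, indexed by $\delta$, put
$$\operatorname{dist}(\mathsf N,\mathsf N')=\limsup_{\delta\to0}\ \hbar\sup_{v\ne0}\Big|\log\frac{\mathsf N_\delta(v)}{\mathsf N'_\delta(v)}\Big|.$$
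For a sequence of bases $E=(E_\delta)$ and $\mathbf a\in\mathbb R^p$, let $[E,\mathbf a]$ be the sequence of norms
$$E_\delta c\mapsto\max_j|c_j|e^{\mathbf a_j/\hbar}.$$
Given two sequences of bases, put $C=(E'_\delta)^{-1}E_\delta$ and
$$\gamma_{ij}=\limsup\hbar\log|C_{ij}|,\qquad\gamma'_{ji}=\limsup\hbar\log|(C^{-1})_{ji}|.$$
Comparing operator norms with matrix entries gives
$$\operatorname{dist}([E,\mathbf a],[E',\mathbf a'])=\max_{i,j}\max\{\gamma_{ij}+\mathbf a'_i-\mathbf a_j,\ \ \gamma'_{ji}+\mathbf a_j-\mathbf a'_i\}.\tag{5.2}$$
This is a convex function of the pair $(\mathbf a,\mathbf a')$.

Let $\mathcal X$ be the set of weight functions on $V$. Identify a weight function with $[E,\mathbf a]$, where $E$ is any constant basis which splits it with weights $\mathbf a$. By (5.2), different choices of $E$ are at distance zero.

Any two weight functions have a common splitting basis, as any two flags do. It follows that $\operatorname{dist}(\nu,\nu')=\sup_{v\neq0}|\nu(v)-\nu'(v)|$ on $\mathcal X$. The space $\mathcal X$ is complete. Indeed, a uniform limit of weight functions has linear subspaces as sublevel sets, and so is a weight function.

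**Lemma 5.2.** For any sequence of bases $E$, the function $\mathbf a\mapsto\operatorname{dist}([E,\mathbf a],\mathcal X)$ is convex.

*Proof.* Take $\mathbf a^0,\mathbf a^1\in\mathbb R^p$ and $\nu^0,\nu^1\in\mathcal X$. Choose a constant basis $E'$ which splits both $\nu^0$ and $\nu^1$. Interpolate their weights linearly in this basis, and apply the convexity of (5.2). Then take the infimum over $\nu^0$ and $\nu^1$. ∎

For $\lambda\ne0$, let $\mathsf N_\lambda$ be the sequence of norms $v\mapsto|Y(\varepsilon^{-p}\lambda)v|$. Put
$$\mathsf d(\lambda)=\operatorname{dist}(\mathsf N_\lambda,\mathcal X).$$
This function has three properties.

1. By Lemma 5.1, $\mathsf d=0$ for large $|\lambda|$.
2. By (5.1), $\lambda\mapsto\mathsf N_\lambda$ is Lipschitz along paths in any bounded subset of $\mathbb C^*$. The constant stays bounded near $0$ because $n'>p$. So $\mathsf d$ is finite, continuous and bounded.
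3. Near a point which is not a node, Lemma 5.1 gives $\operatorname{dist}(\mathsf N_\lambda,[E,h(\lambda)])=0$. By Lemma 5.2, $\mathsf d$ is there a convex function of harmonic functions. So it is subharmonic.

The origin and the finitely many nodes are removable singularities of this bounded subharmonic function. The maximum principle gives $\mathsf d\equiv0$. By completeness, for each $\lambda\ne0$ there is a weight function $\nu_\lambda$ at distance zero from $\mathsf N_\lambda$. It depends continuously on $\lambda$.

### 5.3. Proof of Theorem 1.1(c).

It remains to show that $(\nu_\lambda)$ is an $h$-filtration.

*Points which are not nodes.* Let $E=(E_\delta)$ be as in Lemma 5.1 near $\lambda_0$. Choose two points $\lambda_\pm$ on the long diagonal of the rhombus, on either side of $\lambda_0$, and put $\mathbf a^\pm=h(\lambda_\pm)$. For $i\ne j$, the value of $h_j-h_i$ at $\lambda_0$ lies strictly between its values at $\lambda_+$ and $\lambda_-$.

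Let $E'$ be a constant basis which splits both $\nu_{\lambda_\pm}$, with weights $\mathbf b^\pm$. By (5.2),
$$\gamma_{ij}\le\mathbf a_j^\pm-\mathbf b_i^\pm,\qquad\gamma'_{ji}\le\mathbf b_i^\pm-\mathbf a_j^\pm.\tag{5.3}$$
Since $\sum_i(C^{-1})_{ji}C_{ij}=1$, for each $j$ there is an $i$ with $\gamma_{ij}+\gamma'_{ji}\ge0$. For this $i$, all four inequalities (5.3) are equalities. Thus $\mathbf b_i^+-\mathbf b_i^-=\mathbf a_j^+-\mathbf a_j^-$.

The right sides are distinct for distinct $j$. So we can relabel $E'$ to have $i=j$, and then $\mathbf b_j^\pm=\mathbf a_j^\pm-c_j$ for constants $c_j$. For $\lambda$ near $\lambda_0$, the inequalities (5.3) now give
$$\gamma_{ij}\le h_j(\lambda)-h_i(\lambda)+c_i,\qquad\gamma'_{ji}\le h_i(\lambda)-h_j(\lambda)-c_i .$$
By (5.2), $E'$ splits $\nu_\lambda$ with weights $h_j(\lambda)-c_j$.

The multiset of weights of $\nu_\lambda$ is intrinsic, and no difference $h_i-h_j$ with $i\neq j$ is locally constant. So the constants $c_j$ agree on overlapping neighborhoods. They vanish near infinity, and the complement of the nodes is connected. Hence they vanish everywhere.

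*Nodes.* Since $(a,b)$ is not resonant, every difference which vanishes at a node $\lambda_0$ has nonzero gradient there. A small circle around $\lambda_0$ can therefore be divided into two arcs which both satisfy the hypothesis of Lemma 2.1.

A frame over one arc splits $\nu$ at the common endpoints, so it is a frame over the other arc as well. Every chamber near $\lambda_0$ meets the circle. By continuity, this basis is a frame over the whole disc.

We have obtained an $h$-filtration over $\mathbb C^*$. Dividing its weights by $|z|^{n'}+|z|^n$ gives an $H$-filtration. By Lemma 5.1 it extends to the circle at $\infty$ as $s$. By $(\ast)$ it extends to the circle at $0$. Hence $s\in\mathcal B$. ∎

## 6. The unitary series.

### 6.1. Proof of Theorem 1.2.

Here $n=2m+1$ and $n'=2m-1$. Substituting $z=e^{-\pi ik/m}w$ gives
$$\theta_*(z)-\theta_*(\omega^kz)=\pm2i\sin(\pi k/m)\,\big(bw^{n}+|a|w^{n'}\big).$$
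The nonzero critical points $w$ are imaginary, and the critical values are real and nonzero. So $(a,b)$ is not resonant.

With $\lambda=z^m$, we have
$$\operatorname{Re}\theta_*=\operatorname{Re}\big[z\,\big(b\lambda^2+a\bar\lambda^2/|z|^2\big)\big].$$
On each of the four diagonal rays $\arg\lambda=\pm\pi/4,\pm3\pi/4$, this is $\operatorname{Im}z$ times a factor of fixed sign. Two branches of $\operatorname{Im}z$ agree only if $\lambda$ is real or imaginary. So these rays, including their endpoints on $\partial\mathcal Z$, meet no wall. Any $H$-filtration has a constant flag along each of them.

On the circle at $0$, an arc between consecutive diagonal rays has $y$-length $n'/4<m/2$. By Lemma 2.1, $s'$ has a single frame over this arc, and is determined there by the flags at the two ends. This proves the last claim of the theorem.

On the circle at $\infty$, the corresponding arcs are $[y_-,y_+]$ with $y_\pm=kn/4\pm n/8$, for $k\in\mathbb Z/4$. Put $y_0=(kn+m)/4$, so that
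$$y_-+m/2=y_0-\tfrac18,\qquad y_+=y_0+\tfrac18 .$$
Lemma 2.1 gives a frame over $[y_-,y_0-\frac18]$, an arc on which each difference changes sign once. Number its vectors $e_1,\dots,e_m$ by increasing weight at $y_0-\frac18$. Then
$$G_{m-r}(y_-)=\langle e_{r+1},\dots,e_m\rangle.$$

The only possible further wall is at $y_0$. It exchanges the positions $r$ and $r+1$ exactly when $\ell=y_0-r/2$ is an integer. For such an $r$, the steps of dimensions $r\pm1$ do not change, so
$$G_r(y_+)=\langle e_1,\dots,e_{r-1},\ \alpha e_r+\beta e_{r+1}\rangle .$$
The basis $(e_i)$ remains a frame up to $y_+$ if and only if $\alpha=0$ for every such $r$. This is equivalent to $G_r(y_+)\cap G_{m-r}(y_-)\neq0$.

By (2.1), these two spaces are spanned by $v_{\ell+1},\dots,v_{\ell+r}$ and by $v_{\ell-m+r},\dots,v_{\ell-1}$. Also $4\ell=kn+m-2r$, and since $n$ is odd, each $r$ occurs for exactly one $k\bmod4$. So the conditions for the four arcs together are precisely (1.5).

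Suppose that (1.5) holds. Extend $s$ over each quadrant of $\mathcal Z$ using its single frame. The four pieces agree along the diagonal rays, so $s\in\mathcal B$.

Conversely, suppose that $s$ flows to $s'$. The frame of $s'$ over a quarter arc splits the flags on both bounding rays, and hence splits $s$ at $y_\pm$. For each $r$ as above, one of its vectors lies in both $G_r(y_+)$ and $G_{m-r}(y_-)$. This gives (1.5). ∎

### 6.2. Proof of Theorem 1.3.

The assumptions on $t_n$ and $t_{n-1}$ give $P=\partial^q+O(\partial^{q-2})$. Clearly $[P,-Q]=1$. So Proposition 2.2(iii) applies to the new pair, and we need only identify its polygon and its times.

Put $\psi_k=\psi v_k$. This function decays superexponentially in the direction $\vartheta_k$. For $c\in\widehat V$, define
$$\widehat\psi_c(\eta)=\sum_kc_k\int_{\zeta_0}^{\infty e^{i\vartheta_k}}e^{-\eta\zeta}\psi_k(\zeta)\,d\zeta .$$
Since $\sum c_k\psi_k=0$, this is independent of $\zeta_0$, and integration by parts produces no boundary term. Hence
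$$P\widehat\psi_c=\eta\widehat\psi_c,\qquad -Q\widehat\psi_c=\partial_\eta\widehat\psi_c.$$

Let $c$ be the relation among $v_k,\dots,v_{k+p}$. Its two extreme coefficients are nonzero. Rotate $z$ by an $n$th root of unity, and $\eta$ so as to preserve $\eta\zeta$, so that the direction $\vartheta_k+\pi p/n$ becomes $\arg z=0$. Let $\eta\to+\infty$, and put $z=\eta^{1/q}w$ with $w=\rho e^{i\varphi}$. By Lemma 2.2, on the paths below the integrand with index $k+j$ has leading exponent $\eta^{n/q}S_j(w)$, where
$$S_j(w)=\frac pn\,e^{-i\alpha}w^n-w^p,\qquad\alpha=\frac{2\pi j}p .$$

The function $S_0=S_p$ has a simple saddle at $w=1$, with value $-q/n$. The path of steepest descent through it is
$$\Gamma:\quad\rho^q=\frac{n\sin p\varphi}{p\sin n\varphi},\qquad|\varphi|<\pi/n,$$
and $\rho\ge1$ on $\Gamma$. Start all the integrals at $w=1$. For $j=0$ and $j=p$, use the two halves of $\Gamma$.

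For $0<j<p$, follow $\Gamma$ until $n\varphi=\alpha-\pi$, and then go out radially. On the first part, $\cos(n\varphi-\alpha)<\cos n\varphi$, so $\operatorname{Re}S_j<\operatorname{Re}S_0\le-q/n$. On the radial part,
$$\operatorname{Re}S_j=-\tfrac pn\rho^n-\rho^p\cos p\varphi$$
decreases, because $\rho\ge1$. These terms are therefore exponentially smaller than the contribution of the saddle.

Near $w=1$, the relation shows that $c_k\psi_k$ and $-c_{k+p}\psi_{k+p}$ have the same asymptotic expansion. So the two remaining terms combine into one integral over $\Gamma$. The saddle point method gives
$$\widehat\psi_c\sim C\,\hat z^{(1-q)/2}e^{\hat\theta(\hat z)},\qquad \hat z=\eta^{1/q},\qquad C\ne0.$$
Here $\hat\theta$ is the polynomial part, without constant term, of the critical value of $\theta(z)-\hat z^qz^p$ at the critical point $z=\hat z+O(1/\hat z)$.

The leading term of $\hat\theta$ is $-(q/n)\hat z^n$. Thus $\widehat\psi_c$ spans the line of least weight in this direction. These lines span the $q$-dimensional solution space of the dual system, so $c\mapsto\widehat\psi_c$ is an isomorphism. Undoing the rotation gives the stated direction.

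The coefficients of $\hat\theta$ are polynomials in $t$. The derivative of the critical value with respect to $t_k$ is $z^k=\hat z^k+O(\hat z^{k-2})$. Hence $\hat t_{n-1}=0$, and for $k\le n-2$ the difference $\hat t_k-t_k$ is a polynomial in the higher times. ∎

### 6.3. Proof of Corollaries 1.1 and 1.2.

*Proof of Corollary 1.1.* After the flow from $(m,m+1)$ to $(m,m-1)$, set $t_{2m-2}=0$. Rescale $z$ by a negative constant so that the top time is $m/(2m-1)$. Apply Theorem 1.3, and then replace $z$ by $-z$. This gives the $(m-1,m)$ equation with a positive top time, with all the lower times needed for the next flow.

These steps are bijective on solutions, and hence on Stokes data. By Theorem 1.1, a limit exists exactly on the basin, and the flow from $(k,k+1)$ has fibers $\mathbb C^{k-1}$. Finally, $\sum_{k=3}^m(k-1)=m(m-1)/2-1$. ∎

*Proof of Corollary 1.2.* Up to the order of the rows and a constant factor, the gauge-fixed problem of [Hay, Section 2] is Problem 1.1 with $(p,q)=(3,4)$ and $t_7=3/7$. The function $U$ is a constant multiple of $u_2$. The nontrivial Stokes matrices, listed in [Hay, Section 1], are as follows.

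| $\arg\zeta$ | $-\frac{11\pi}{14}$ | $-\frac{5\pi}{14}$ | $-\frac{3\pi}{14}$ | $\frac{3\pi}{14}$ | $\frac{9\pi}{14}$ | $\frac{11\pi}{14}$ |
|---|---|---|---|---|---|---|
| jump | $I+E_{21}$ | $I-E_{12}$ | $I+E_{32}$ | $I-E_{23}$ | $I+E_{32}$ | $I-E_{31}$ |

Let $(e_1,e_2,e_3)$ be the frame on the positive axis. Reading off the recessive column in the directions $\pi+2\pi k/7$ gives
$$(v_0,\dots,v_6)=(e_3,\ \ e_1+e_2-e_3,\ \ e_1,\ \ e_3,\ \ e_2,\ \ e_1,\ \ e_3-e_2).$$
For $m=3$, the conditions (1.5) are $\det(v_0,v_1,v_3)=0$ and $\det(v_4,v_6,v_0)=0$. Both hold. So Theorem 1.1(b) applies, with $\delta=T^{-7/5}$.

By (2.1), the flags in the directions $\pi/4$, $3\pi/4$, $-3\pi/4$, $-\pi/4$ are
$$\langle v_4\rangle\subset\langle v_4,v_5\rangle,\qquad\langle v_6\rangle\subset\langle v_6,v_0\rangle,\qquad\langle v_1\rangle\subset\langle v_0,v_1\rangle,\qquad\langle v_3\rangle\subset\langle v_2,v_3\rangle .$$
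The pentagon with these flags, labelled by the directions $2\pi k/5$, is
$$(v'_0,\dots,v'_4)=(e_1,\ \ e_2,\ \ e_3-e_2,\ \ e_1+e_2-e_3,\ \ e_3).$$
Its relations are spanned by
$$\rho_1:\ v'_0-v'_2-v'_3=0,\qquad \rho_2:\ v'_1+v'_2-v'_4=0.$$
The relations which omit the index $2,3,4,0,1$ are, respectively,
$$\rho_1+\rho_2,\quad\rho_2,\quad\rho_1,\quad\rho_2,\quad\rho_1.$$
By Theorem 1.3, this is the polygon $(\hat v_k)$ of the limit as a solution of the $(2,3)$ equation.

In rank two, the $k$th Stokes multiplier is a nonzero multiple of $\det(\hat v_{k-1},\hat v_{k+1})$. So two adjacent multipliers vanish, and this characterizes the tritronquée solutions [Kap].

The parameter $y$ only enters the dual time $\hat t_2$, which multiplies the $2\times2$ solution $\Psi$ by a scalar. So the limit does not depend on $y$. The normalization $\mathsf q''=6\mathsf q^2+x$ follows by passing to the limit in [Hay, (1.1)]. ∎

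## 7. Concluding Remarks.

We have classified the solutions of the $(p,q)$ string equation which survive a non-resonant flow to $(p,q')$, and identified their limits. Three questions are not settled here.

1. In a resonant direction, every $(p,q')$ solution is still a limit, and membership in the basin is still sufficient for convergence. We have not proved that it is necessary. The argument at the nodes in Section 5.3 fails, and the answer may depend on the region of times considered.
2. Our flows are generated by a single time, so that all $p$ sheets meet over one point. We do not treat degenerations in which the spectral curve keeps other branch points, such as the limit along $\gamma_+$ and Conjecture 1 in [Hay]. Definition 1.3 has an evident analog there, but the heat equation (3.1) is no longer available.
3. The $d$ parameters of a fiber are invisible to all orders in $\delta$. We expect them to be the amplitudes of exponentially small corrections attached to the nodes, but we have not computed these corrections.
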